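\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\W{\mathcal{W}}
\def\FF{\mathbb{F}}
\def\Cay{\operatorname{Cay}}

\title{A short proof that there are infinitely many diameter-2 graphs with no triangle or $K_{2,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Write $\W_t$ for the class of $\{C_3,K_{2,t}\}$-free graphs of diameter $2$ that are not stars.
    Eberhard, Taranchuk, and Timmons disproved a conjecture of Wood by finding a graph in $\W_3$ of order $2^{4e-1}+2^{2e}+1$ for every $e \ge 3$.
    Their proof rests on the distance-regularity of crooked graphs.
    We give a short self-contained proof, whose only arithmetic input is that cubing permutes the field of order $2^{2e-1}$.
    We also observe that $\W_5$ contains infinitely many Cayley graphs.
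\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple.
The \emph{closed neighborhood} $N[u]$ of a vertex $u$ consists of $u$ and its neighbors.
A graph has \emph{diameter $2$} if it is not complete and any two of its closed neighborhoods meet.
For $t \ge 2$, let $\W_t$ consist of the graphs of diameter $2$, stars excepted, that have no subgraph isomorphic to $C_3$ or to $K_{2,t}$.

The members of $\W_2$ are the Moore graphs of diameter $2$, and by the Hoffman--Singleton Theorem \cite{HS,Singleton} none has more than $3250$ vertices.
Wood conjectured that every class $\W_t$ is finite (see \cite{Devillers}).
Eberhard, Taranchuk, and Timmons \cite{ETT} showed that this already fails for $t=3$.
Our main purpose is to give a simpler proof of their theorem, which they state for $e \ge 3$.

\begin{thm}[{\cite[Theorem~1.2]{ETT}}]\label{MainThm}
    The class $\W_3$ contains a graph of order $2^{4e-1}+2^{2e}+1$ for every integer $e \ge 1$.
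\end{thm}

The proof in \cite{ETT} has three layers.
First, $x \mapsto x^3$ is a \emph{crooked function}.
Second, every crooked function yields a triangle-free antipodal distance-regular cover of a complete graph, by a theorem of Bending and Fon-Der-Flaass \cite[Proposition~13]{Bending} that generalizes a construction of de Caen, Mathon, and Moorhouse \cite{deCaen}.
These two layers are quoted.
Third, vertices are added to the cover, and the enlarged graph is examined once for triangles and once for common neighbors.

We use the same graph in different coordinates, and check a single property of it: any two closed neighborhoods share one or two vertices.
This gives all three conditions in the definition of $\W_3$ at once.
The coordinates are chosen so that the one nontrivial intersection is counted by a map that is either a group homomorphism or a pair of shifted cubes.
Crookedness, distance-regularity, and antipodality play no part, there is no separate argument for triangles, and no result is quoted.

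It is also shown in \cite{ETT}, by two further constructions, that $\W_5$ contains infinitely many regular graphs and that $\W_7$ contains infinitely many Cayley graphs.
One family gives both conclusions, although at different orders from those in \cite{ETT}.

\begin{thm}\label{CayleyThm}
    The class $\W_5$ contains a Cayley graph of order $2^{4e-2}$ for every integer $e \ge 1$.
\end{thm}

The proofs of the two theorems are independent of each other.
Throughout, $q = 2^{2e-1}$.
Since $q \equiv 2 \pmod 3$, the group $\FF_q^\times$ has order prime to $3$, so \emph{cubing is a bijection of $\FF_q$}.

\section{Closed neighborhoods}\label{sec:main}

Let $X$ be the additive group $\FF_q \times \FF_2$.
For $x = (a,i)$ and $y = (b,j)$ in $X$ put
\[
    f(x,y) = a^2b + ab^2 + ja^3 + ib^3 \in \FF_q .
\]
Then $f(x,y) = f(y,x)$ and $f(x,x) = 0$.

\begin{lem}\label{lem:two}
    If $x, y \in X$ are distinct, then $F(z) = f(x,z) + f(y,z)$ takes every value in $\FF_q$ exactly twice as $z$ ranges over $X$.
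\end{lem}

\begin{proof}
    Write $x = (a,i)$, $y = (b,j)$, $z = (c,k)$, and $s = a+b$. Then
    \[
        F(c,k) = (i+j)c^3 + sc^2 + s^2c + k(a^3+b^3).
    \]
    If $i \ne j$, then $F(c,k) = (c+s)^3 + s^3 + k(a^3+b^3)$, which is a bijective function of $c$ for each of the two values of $k$.

    If $i = j$, then $s \ne 0$ and $F : X \to \FF_q$ is a homomorphism of additive groups.
    Here $F(c,0) = sc(c+s)$ vanishes only for $c \in \{0,s\}$, and $F(c,1) = (c+a)^3 + (c+b)^3$ never vanishes, because $a \ne b$.
    So the kernel has order $2$, and the claim follows from $|X| = 2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
    Let $G$ have vertex set $\{\infty\} \sqcup X \sqcup (X \times \FF_q)$, of size $1 + 2q + 2q^2 = 2^{4e-1}+2^{2e}+1$.
    Join each $x \in X$ to $\infty$ and to every $(x,\alpha)$, and join distinct vertices $(x,\alpha)$ and $(y,\beta)$ when $\alpha + \beta = f(x,y)$.
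    Since $f(x,x) = 0$, the closed neighborhoods are
    \begin{align*}
        N[\infty] &= \{\infty\} \cup X, \\
        N[x] &= \{\infty, x\} \cup (\{x\} \times \FF_q), \\
        N[(x,\alpha)] &= \{x\} \cup \{(z, \alpha + f(x,z)) : z \in X\}.
    \end{align*}
    Any two of these sets share one or two vertices.
    Indeed, for $x \ne y$ the sets $N[(x,\alpha)]$ and $N[(y,\beta)]$ share one vertex for each $z$ with $f(x,z) + f(y,z) = \alpha + \beta$, hence two vertices by Lemma~\ref{lem:two}.
    The remaining intersections are read off the list, where $x \ne y$ and $\alpha \ne \alpha'$:
    \begin{align*}
        N[\infty] \cap N[x] &= \{\infty, x\}, &
        N[x] \cap N[(x,\alpha)] &= \{x, (x,\alpha)\}, \\
        N[\infty] \cap N[(x,\alpha)] &= \{x\}, &
        N[y] \cap N[(x,\alpha)] &= \{(y, \alpha + f(x,y))\}, \\
        N[x] \cap N[y] &= \{\infty\}, &
        N[(x,\alpha)] \cap N[(x,\alpha')] &= \{x\}.
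    \end{align*}
    A triangle or a $K_{2,3}$ would give two closed neighborhoods with three vertices in common, so $G$ contains neither.
    In particular $G$ is not complete, and as all the intersections are nonempty it has diameter $2$.
    No vertex has degree $1$, so $G$ is not a star.
    Hence $G \in \W_3$.
\end{proof}

\section{Cayley graphs}

The graph in this section is known.
It is the Cayley graph of the Galois ring of characteristic $4$ and order $q^2$ whose connection set consists of the nonzero Teichm\"uller elements and their negatives.
Satake \cite[Theorem~3.8]{Satake} proved that it is triangle-free, and the count below is essentially one made by Pott and Zhou \cite{PottZhou} for the degree--diameter problem.
We add only the conclusion about $\W_5$.

\begin{proof}[Proof of Theorem~\ref{CayleyThm}]
    The operation $(a,\alpha) * (b,\beta) = (a+b, \alpha+\beta+ab)$ makes $\FF_q^2$ an abelian group $\Gamma$, in which the inverse of $(t,0)$ is $(t,t^2)$.
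    Let
    \[
        A = \{(t,0) : t \in \FF_q^\times\} \cup \{(t,t^2) : t \in \FF_q^\times\}.
    \]
    In $\Cay(\Gamma,A)$, the common neighbors of $(0,0)$ and $g$ correspond to the ordered pairs of elements of $A$ with product $g$.
    Given first coordinates $t, t' \ne 0$ with sum $s$, there are four such pairs of elements of $A$, and their products are
    \[
        (s, tt'), \qquad (s, tt' + s^2), \qquad (s, st), \qquad (s, st').
    \]
    If $g = (0,u)$ with $u \ne 0$, we need $t = t' = \sqrt{u}$, and exactly two pairs have product $g$.

    Every other nonidentity element has the form $g = (s, s^2w)$ with $s \ne 0$.
    Writing $t = sr$ and $t' = s(r+1)$, we must count the solutions $r \notin \{0,1\}$ of the four equations
    \[
        w = r^2 + r, \qquad w = r^2 + r + 1, \qquad w = r, \qquad w = r+1.
    \]
    The polynomial $T^2+T+1$ has no root in $\FF_q$, since a root would be a cube root of unity other than $1$.
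    So if $g \in A$, that is, if $w \in \{0,1\}$, there are no solutions.
    Otherwise the last two equations have one solution each.
    The first two cannot both be solvable, as the sum of a solution of each would be a root of $T^2+T+1$, so together they have at most two solutions.

    By vertex-transitivity, adjacent vertices have no common neighbor, and distinct nonadjacent vertices have between two and four.
    The graph is regular of degree $2q-2$ on $q^2 \ge 4$ vertices, so it is neither complete nor a star, and it lies in $\W_5$.
\end{proof}

\section{Further remarks}

The substitution $\alpha \mapsto \alpha + ia^3$ on the vertices $((a,i),\alpha)$ turns the adjacency rule of Section~\ref{sec:main} into
\[
    \alpha + \beta = a^2b + ab^2 + (i+j)(a^3+b^3).
\]
This is the rule of de Caen, Mathon, and Moorhouse \cite{deCaen}, and the vertices in $\{\infty\} \cup X$ are the ones added in \cite{ETT}.
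Lemma~\ref{lem:two} says that $(f(x,y))_{x,y \in X}$ is a generalized Hadamard matrix, so its statement is equivalent to a result of \cite{deCaen}; for the general correspondence between such matrices and covers see Godsil and Hensel \cite[Corollary~7.5]{GodsilHensel}.
Counting with closed neighborhoods amounts to putting a loop at every vertex.
Godsil and Roy \cite{GodsilRoy} use this device, and the resulting two-to-one condition, in the opposite direction, to deduce crookedness from distance-regularity.
What this note contributes to Theorem~\ref{MainThm} is the short direct verification, applied to the whole graph at once.

The argument of \cite{ETT} applies to every crooked function, whereas the theorem needs only one.
Ours extends without change to any quadratic almost perfect nonlinear permutation $Q$ of $\FF_q$ with $Q(0) = 0$.
For such a $Q$ the map $B(a,b) = Q(a+b) + Q(a) + Q(b)$ is biadditive, and $B(s,\cdot)$ has kernel $\{0,s\}$ for $s \ne 0$.
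One takes $f(x,y) = B(a,b) + jQ(a) + iQ(b)$ and replaces each cube by $Q$ in the proof of Lemma~\ref{lem:two}.

The graphs of Theorem~\ref{MainThm} have the two degrees $q+1$ and $2q$.
We do not settle the question from \cite{ETT} of whether $\W_3$ has infinitely many regular members.

\end{document}
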